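\documentclass[12pt]{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{condition}{Condition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bbR}{{\mathbb R}}

\title{Density and speed of rattling via the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider the diffusion equation on a one-dimensional lattice with a relay in the source term and with initial data tangent to the threshold. Assuming that the switching nodes are quasi-uniform and that their switching moments grow quadratically, Gurevich and Tikhomirov found the density of these nodes and the speed at which they spread. We give a short self-contained proof of their theorem under weaker assumptions. The density comes from a comparison with a quadratic polynomial, and the speed from one exponential test function. No Green function is needed.
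\end{abstract}

\textbf{Key words.} Hysteresis, rattling, lattice, reaction-diffusion equations, maximum principle.

\textbf{AMS subject classification.} 34K31, 47J40, 35B36, 35B50.

\section{Introduction}

Hoppensteadt and J\"ager~\cite{HJ} described the rings formed by a bacterial colony by coupling diffusion with a growth law of hysteresis type. The scalar prototype of their system is the equation $v_\tau=v_{xx}+\cH(v)$, in which the relay
\begin{equation}\label{eqRelay}
\cH(r)(t)=
\begin{cases}
h_1 & \text{if } r<0 \text{ on } [0,t],\\
-h_2 & \text{otherwise}
\end{cases}
\end{equation}
acts separately at each spatial point. Existence results for relaxed versions of such equations go back to~\cite{Alt,Visintin}. For initial data that meet the threshold transversally, well-posedness was established in~\cite{GST,GT12}. To study a quadratic tangency, Gurevich and Tikhomirov~\cite{GT18,GT17} discretized the spatial variable. A rescaling removes the grid size and leaves the problem
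\begin{align}
&\dot u_n=\Delta u_n+\cH(u_n),\quad t>0,\ n\in\bbZ,\label{eqU}\\
&u_n(0)=-cn^2,\quad n\in\bbZ,\label{eqU0}
\end{align}
where $\Delta u_n:=u_{n-1}-2u_n+u_{n+1}$. Throughout, we write $\nabla u_n:=u_{n+1}-u_n$ and let
$$
h_1>2c>0,\qquad h_2\ge0,\qquad h:=h_1+h_2.
$$

In simulations, the relays switch near a parabola $t=an^2$, and the numbers of switching and nonswitching nodes are in the proportion $h_1:h_2$. This pattern is known as \emph{rattling}. The case $h_2=0$ is the subject of~\cite{GT18}. For arbitrary $h_2\ge0$, the main theorem of~\cite{GT17} confirms the proportion and shows that $a$ is a function of $h_1/c$ alone, provided that the switching nodes are quasi-uniform and switch close enough to a parabola. Conditional results of a similar kind for Liesegang rings can be found in~\cite{DHO}.

The proof in~\cite{GT17} is the only one known to us. It expands the solution and its gradient at the switching moments, using the uniform asymptotics of the lattice Green function from~\cite{G}. The two resulting equations are then solved with the help of integral identities and a uniqueness statement from~\cite{GT18}.

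Our goal is to prove the whole theorem without these tools. We first show that the final outputs of the relays have zero mean, which gives the proportion. For this, a comparison with a quadratic polynomial shows that the upper limit $B$ of the modulus of their average satisfies $B\le B/(1+2a)$. We then test~\eqref{eqU} against an exponential and obtain
\begin{equation}\label{eqA}
\int_0^\infty e^{-x-ax^2}\,dx=1-\frac{2c}{h_1},
\end{equation}
from which all the properties of $a$ can be read off. Like the original, our theorem is conditional on the behavior of the switchings, but it assumes less about them.

From~\cite{GT17} we take the bounds on $u_n$ and $\dot u_n$, which are reproved below, and the idea of exploiting the smallness of both the solution and its slope on the parabola. We express this smallness as a quadratic growth estimate of the type familiar from the obstacle problem~\cite{Caffarelli}. Laplace transform identities such as the one behind~\eqref{eqA} are classical for the Stefan problem~\cite{EIM}; see~\cite{BH} for a recent transform approach to its supercooled version.

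Section~\ref{secExist} defines solutions and shows that there is exactly one. Section~\ref{secMain} states the theorem and compares its assumptions with those of~\cite{GT17}. Section~\ref{secEstimates} contains the growth estimate and the Laplace transform identity. The comparison argument is carried out in Section~\ref{secDensity}, and the proof is completed in Section~\ref{secProof}. The proof does not rely on any of the cited results.

\section{Existence and uniqueness of solutions}\label{secExist}

We use the same class of solutions as~\cite{GT17}.

\begin{definition}
A \emph{solution} of~\eqref{eqU}, \eqref{eqU0} is a sequence of functions $u_n\in C[0,\infty)$ satisfying~\eqref{eqU0} for which there are moments $0=\theta_0<\theta_1<\dots$, $\theta_j\to\infty$, with the following property. On each $[\theta_j,\theta_{j+1}]$, all the $u_n$ are of class $C^1$, satisfy~\eqref{eqU} in the interior, and obey $|u_n|\le Ae^{\alpha|n|}$ with some $A,\alpha\ge0$ depending on $j$.
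\end{definition}

The function $\cH(u_n)$ is right-continuous by~\eqref{eqRelay} and continuous on $(\theta_j,\theta_{j+1})$ by~\eqref{eqU}. Hence it is constant on $[\theta_j,\theta_{j+1})$. We need the following standard maximum principle.

\begin{lemma}\label{lMax}
Let $z_n\in C^1[\theta,\theta']$, $|z_n|\le Ae^{\alpha|n|}$, and $z_n(\theta)\le0$ for $n\in\bbZ$. Suppose that $\dot z_n(t)\le\Delta z_n(t)$ whenever $t\in(\theta,\theta')$ and $z_n(t)>0$. Then $z_n\le0$ on $[\theta,\theta']$ for all $n$.
\end{lemma}

\begin{proof}
Take $\beta>\alpha$, $\varepsilon>0$, and $y_n(t):=\varepsilon e^{2t\cosh\beta}\cosh\beta n$, so that $\dot y_n-\Delta y_n=2y_n>0$. We have $z_n<y_n$ at $t=\theta$, and on the whole interval if $|n|$ is large. At a first contact $z_n(t)=y_n(t)$ with $t<\theta'$, we would have $z_n>0$ and $\dot z_n-\dot y_n\ge0\ge\Delta z_n-\Delta y_n$, contrary to the hypothesis. Thus $z_n\le y_n$, and we let $\varepsilon\to0$.
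\end{proof}

\begin{proposition}[{cf.~\cite[Theorem~2.1]{GT17}}]
Problem~\eqref{eqU}, \eqref{eqU0} has exactly one solution, and $u_{-n}=u_n$.
\end{proposition}

\begin{proof}
With the relay outputs frozen, $y_n:=u_n+cn^2$ solves a linear ordinary differential equation in $\ell^\infty(\bbZ)$. Solve it until a new node reaches zero, update the outputs, and repeat. Since $\|\dot y\|\le4\|y\|+2h$ at all steps, only finitely many nodes can reach zero in bounded time, and the procedure yields a solution.

If two solutions agree on $[0,\theta_j]$, where $\{\theta_j\}$ is a common partition, then their relay outputs agree on $[\theta_j,\theta_{j+1})$. Lemma~\ref{lMax} shows that their difference vanishes there. This gives uniqueness and hence symmetry.
\end{proof}

\section{Main result}\label{secMain}

A node $k$ is \emph{switching} if $u_k$ reaches zero, and its \emph{switching moment} $t_k$ is the first zero of $u_k$. We write the set of switching nodes as
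$$
\cK=\{0,\pm k_1,\pm k_2,\dots\},\qquad 0<k_1<k_2<\dots;
$$
it is infinite by Lemma~\ref{lLaplace} below. As in~\cite{GT17}, put
$$
p(n):=\#(\cK\cap[1,n-1]),\qquad q(n):=n-p(n).
$$

\begin{condition}\label{cond}
As $i\to\infty$, we have $k_i/k_{i+1}\to1$ and $t_{k_i}/k_i^2\to a$ for some $a>0$.
\end{condition}

\begin{theorem}\label{thMain}
Under Condition~$\ref{cond}$, the following statements are true.
\begin{enumerate}
\item The limits $p_*:=\lim\limits_{n\to\infty}p(n)/n$ and $q_*:=\lim\limits_{n\to\infty}q(n)/n$ exist, and
$$
p_*=\frac{h_1}{h_1+h_2},\qquad q_*=\frac{h_2}{h_1+h_2},\qquad \frac{q_*}{p_*}=\frac{h_2}{h_1}.
$$
\item The coefficient $a$ is the only positive root of~\eqref{eqA}. Thus $a=a_*(h_1/c)$, independently of $h_2$. The function $a_*:(2,\infty)\to(0,\infty)$ is infinitely differentiable and strictly decreasing, with $a_*(\lambda)\to\infty$ as $\lambda\to2$ and $a_*(\lambda)\to0$ as $\lambda\to\infty$.
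\end{enumerate}
\end{theorem}

\begin{remark}
Theorem~\ref{thMain} contains~\cite[Theorem~3.1]{GT17}, whose assumptions are:
\begin{enumerate}
\item[(a)] quasi-uniformity, i.e., $\max\limits_{1\le i\le p(n)}|k_i/n-i/p(n)|\to0$ as $n\to\infty$, $n\in\cK$;
\item[(b)] $t_k=ak^2+O(|k|)$ for $k\in\cK$, with some $a>0$;
\item[(c)] $t_n-t_k\ge\varepsilon_0(n^2-k^2)$ for $k,n\in\cK$, $|k|<n$, $n$ large, with some $\varepsilon_0>0$.
\end{enumerate}
Indeed, if $n=k_{i+1}$, then $p(n)=i$, and the last term under the maximum in (a) is $1-k_i/k_{i+1}$. So (a) and (b) imply Condition~\ref{cond}. Assumption (c) is not needed.
\end{remark}

\section{Elementary estimates}\label{secEstimates}

Condition~\ref{cond} is not used in this section. The first two bounds of the next lemma are those of~\cite[Lemmas~5.1 and~5.2]{GT17}.

\begin{lemma}\label{lGrowth}
For $n\in\bbZ$, $k\in\cK$, and $t\ge0$, we have $u_n(t)\le0$, $|\dot u_n(t+0)|\le h$, and
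\begin{equation}\label{eqGrowth}
|u_n(t)|\le2h(n-k)^2+h|t-t_k|.
\end{equation}
\end{lemma}

\begin{proof}
Wherever $u_n>0$, we have $\cH(u_n)=-h_2\le0$. So Lemma~\ref{lMax}, applied on the successive intervals $[\theta_j,\theta_{j+1}]$, gives $u_n\le0$.

On each of these intervals, $w_n:=\dot u_n$ grows at most exponentially in $n$ and solves $\dot w_n=\Delta w_n$. Its initial value, $h_1-2c$ or $-h_2-2c$, lies in $[-h,h]$. It jumps only at $t_n$, when $u_n$ reaches zero from below. There it drops by $h$ from a nonnegative value, so the jump cannot take it out of $[-h,h]$. Applying Lemma~\ref{lMax} to $\pm w_n-h$ on the successive intervals, we get $|w_n|\le h$.

Now~\eqref{eqU} gives $|\Delta u_n|\le2h$. At the moment $t_k$, we have $u_k=0$ and therefore
$$
0\ge u_{k\pm j}\ge u_{k+j}-2u_k+u_{k-j}=\sum_{|i|<j}(j-|i|)\,\Delta u_{k+i}\ge-2hj^2,\qquad j\ge0.
$$
Together with $|\dot u_n|\le h$, this proves~\eqref{eqGrowth}.
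\end{proof}

\begin{lemma}\label{lLaplace}
Let $\mu:=2\cosh\kappa-2$. As $\kappa\to0+$,
\begin{equation}\label{eqLaplace}
\kappa\mu\sinh\kappa\int_0^\infty e^{-\mu t}u_0(t)\,dt
=h_1-2c-h\kappa\sum_{k\in\cK,\ k>0}e^{-\kappa k-\mu t_k}+o(1).
\end{equation}
In particular, $\cK$ is infinite.
\end{lemma}

\begin{proof}
The function $\eta_n(t):=e^{-\kappa|n|-\mu t}$ satisfies
$$
\dot\eta_n+\Delta\eta_n=0\quad(n\ne0),\qquad \dot\eta_0+\Delta\eta_0=-2e^{-\mu t}\sinh\kappa.
$$
Multiply~\eqref{eqU} by $\eta_n$, then sum by parts in $n$ and integrate by parts in $t$. Everything converges absolutely, because $|u_n(t)|\le cn^2+ht$. The result is
$$
2\sinh\kappa\int_0^\infty e^{-\mu t}u_0(t)\,dt
=\sum_{n\in\bbZ}\Bigl(\frac{h_1}{\mu}-cn^2\Bigr)e^{-\kappa|n|}-\frac h\mu\sum_{k\in\cK}e^{-\kappa|k|-\mu t_k}.
$$
To obtain~\eqref{eqLaplace}, multiply by $\kappa\mu/2$ and use $t_{-k}=t_k$ together with
$$
\mu\sim\kappa^2,\qquad \sum_{n\in\bbZ} e^{-\kappa|n|}\sim\frac2\kappa,\qquad \sum_{n\in\bbZ} n^2e^{-\kappa|n|}\sim\frac4{\kappa^3}.
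$$
If $\cK$ were finite, the right-hand side of~\eqref{eqLaplace} would tend to $h_1-2c>0$, whereas $u_0\le0$.
\end{proof}

\section{Asymptotics for $p(n)$ and $u_0(t)$}\label{secDensity}

\begin{proposition}\label{propDensity}
Under Condition~$\ref{cond}$, we have $p(n)/n\to h_1/h$ as $n\to\infty$ and $u_0(t)/t\to0$ as $t\to\infty$.
\end{proposition}

\begin{proof}
Let $\varphi_n$ be the even sequence whose Laplacian is the final output of the relays:
$$
\varphi_0=0,\qquad \Delta\varphi_n=-h_2\quad(n\in\cK),\qquad \Delta\varphi_n=h_1\quad(n\notin\cK).
$$
Summation gives $\nabla\varphi_n=h_1n-hp(n)+O(1)$ for $n\ge1$. Thus the first assertion says that the finite number
$$
B:=\limsup_{n\to\infty}\frac{|\nabla\varphi_n|}{n}
$$
is zero. Below, $N\to\infty$ is an integer, and the terms $o(N)$ and $o(N^2)$ are uniform with respect to $t\ge0$ and to the integers $n,m\in[-N,N]$.

{\bf 1.} Summing the inequalities $|\nabla\varphi_m|\le Bm+o(N)$ over $|n|\le m<N$, we get
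\begin{equation}\label{eqPhi}
|\varphi_n-\varphi_N|\le\frac B2(N^2-n^2)+o(N^2).
\end{equation}
By Condition~\ref{cond}, a switching node $k$ nearest to $m$ satisfies $k=m+o(N)$ and $t_k=am^2+o(N^2)$. With this $k$, estimate~\eqref{eqGrowth} becomes
\begin{equation}\label{eqNear}
|u_n(t)|\le2h(n-m)^2+h|t-am^2|+o(N^2).
\end{equation}

{\bf 2.} We claim that, on the compact set $Q:=\{(n,t)\in\bbZ\times\bbR:\ an^2\le t\le aN^2\}$,
\begin{equation}\label{eqCompare}
|u_n(t)+\varphi_n-\varphi_N|\le\psi_n(t)+o(N^2),\qquad
\psi_n(t):=\frac B2\Bigl(N^2-\frac{n^2+2t}{1+2a}\Bigr).
\end{equation}
The polynomial $\psi$ is chosen so that $\dot\psi_n=\Delta\psi_n$ and $\psi_n(an^2)=B(N^2-n^2)/2$. Fix a sign and put
$$
\begin{aligned}
z_n(t)&:=\pm\bigl(u_n(t)+\varphi_n-\varphi_N\bigr)-\psi_n(t)-t/N,\\
r&:=a(2N+1)+\max_{k\in\cK,\ |k|\le N}|t_k-ak^2|=o(N^2).
\end{aligned}
$$
Let $z$ attain its maximum over $Q$ at $(n,t)$, and suppose that $t>an^2+r$. Then $Q$ contains the points $(n\pm1,t)$ and the points $(n,s)$ with $s$ slightly less than $t$. Hence $\dot z_n(t-0)\ge0\ge\Delta z_n(t)$. On the other hand, either $n\notin\cK$ or $t>t_n$, so $\cH(u_n)=\Delta\varphi_n$ near $t$. By~\eqref{eqU}, this gives $\dot z_n(t-0)=\Delta z_n(t)-1/N$, a contradiction.

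Therefore $t=an^2+o(N^2)$ at the maximum point. There,~\eqref{eqPhi} and~\eqref{eqNear} with $m=n$ give $z_n(t)\le o(N^2)$. Since $t/N\le aN$ on $Q$, this proves~\eqref{eqCompare}.

{\bf 3.} Fix $\delta\in(0,1)$ and take $j=\lceil\delta N\rceil$, $n=N-j$, $t=aN^2$. Then
$$
\psi_n(t)=\frac{B(N^2-n^2)}{2(1+2a)}\le\frac{BNj}{1+2a},\qquad |u_n(t)|\le2hj^2+o(N^2),
$$
the latter by~\eqref{eqNear} with $m=N$. Moreover, since $|\Delta\varphi|\le h$,
$$
|\varphi_N-\varphi_n-j\nabla\varphi_N|\le\sum_{i=1}^j|\nabla\varphi_{N-i}-\nabla\varphi_N|\le hj^2.
$$
Combining these three bounds with~\eqref{eqCompare}, we find
$$
j|\nabla\varphi_N|\le\frac{BNj}{1+2a}+3hj^2+o(N^2).
$$
Divide by $jN$ and take the upper limit as $N\to\infty$:
$$
B\le\frac B{1+2a}+3h\delta.
$$
Since $a>0$ and $\delta$ is arbitrary, $B=0$.

Now~\eqref{eqPhi} and~\eqref{eqCompare} with $n=0$ give $u_0(t)=o(N^2)$ uniformly for $0\le t\le aN^2$. The choice $N=\lceil\sqrt{t/a}\,\rceil$ yields the second assertion.
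\end{proof}

\section{Proof of the main result: Theorem~\ref{thMain}}\label{secProof}

{\bf 1.} Item~1 follows from Proposition~\ref{propDensity} and the equality $q(n)=n-p(n)$.

{\bf 2.} We let $\kappa\to0+$ in~\eqref{eqLaplace}. The left-hand side tends to zero, because $\kappa\mu\sinh\kappa\sim\mu^2$ and $u_0(t)=o(t)$. Next, $p(k_i)=i-1$, so that $k_i\sim i/p_*$ and $t_{k_i}\sim ai^2/p_*^2$. Writing $i(y):=\lceil y/\kappa\rceil$, we obtain
$$
\kappa\sum_{i=1}^\infty e^{-\kappa k_i-\mu t_{k_i}}
=\int_0^\infty\exp\bigl(-\kappa k_{i(y)}-\mu t_{k_{i(y)}}\bigr)\,dy
\ \longrightarrow\ \int_0^\infty e^{-y/p_*-ay^2/p_*^2}\,dy=p_*J(a),
$$
where
$$
J(a):=\int_0^\infty e^{-x-ax^2}\,dx.
$$
The convergence is dominated by $e^{-y}$, since $k_i\ge i$. Hence $0=h_1-2c-hp_*J(a)$. As $hp_*=h_1$, this is~\eqref{eqA}.

{\bf 3.} Differentiation under the integral sign shows that $J\in C^\infty(0,\infty)$ and $J'<0$. By dominated convergence, $J(0+)=1$ and $J(+\infty)=0$. Thus $J$ is a decreasing diffeomorphism of $(0,\infty)$ onto $(0,1)$, and
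$$
a_*(\lambda):=J^{-1}(1-2/\lambda)
$$
is a decreasing diffeomorphism of $(2,\infty)$ onto $(0,\infty)$. This proves item~2. \qed

\begin{remark}
One can check directly that $a_*$ is the function found in~\cite[Section~8]{GT17}. It is characterized there by $I_H(a)=1-2c/h_1$, where
$$
I_H(a):=\int_{-1}^1\frac1{\sqrt{a(1-x^2)}}\,\gamma\left(\sqrt{\frac{1-x}{a(1+x)}}\right)dx,\qquad
\gamma(y):=\frac{e^{-y^2/4}}{2\sqrt\pi}.
$$
Taking the argument of $\gamma$ as a new variable, we get
$$
I_H(a)=\int_\bbR\frac{\gamma(y)\,dy}{1+ay^2}
=\int_0^\infty e^{-x}\int_\bbR\gamma(y)\cos(\sqrt a\,xy)\,dy\,dx=J(a).
$$
In terms of $s=1/(2\sqrt a)$, equation~\eqref{eqA} reads $\sqrt\pi\,s\,e^{s^2}\operatorname{erfc}s=1-2c/h_1$. This is the classical equation for the self-similar freezing front in a supercooled liquid~\cite[Chapter~XI]{CJ}.
\end{remark}

\end{document}
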